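\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\hF}{\hat{F}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{defi*}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}
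\theoremstyle{remark}
\newtheorem{qst}{Question}

\title{Numerical criteria for holomorphic models of rational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E05, Secondary: 32H50, 37F80}

\begin{document}

\begin{abstract}
Let $F$ be a dominant rational self-map of a complex projective surface whose topological degree $e$ and asymptotic degree $\la$ satisfy $e<\la^2$. Favre showed that a plane map which is not a skew product is holomorphic in some model iff its two invariant classes $\theta^*$ and $\theta_*$ are Cartier. We prove that it suffices to test $\theta^*$, and we give a criterion that has no exception. For non-invertible maps we then trade the Cartier condition for numerical ones. We classify the maps such that $\theta_*^2=0$ and, when $e>\la$, those for which the multiplicities of $\theta^*$ are summable.
\end{abstract}

\maketitle
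\tableofcontents

\section*{Introduction}

Non-invertible endomorphisms of normal projective surfaces are rare, and Nakayama has described them in great detail~\cite{naka}. Rational self-maps are far more abundant, and their points of indeterminacy make them much harder to iterate. Sometimes these points only reflect a poor choice of birational model, and one would like to \emph{recognize the maps for which they can be removed}. This problem was treated by Diller and Favre for birational maps~\cite{DF}, by Diller, Dujardin and Guedj for maps of small topological degree~\cite{DDG}, and in a wider range by Favre~\cite{favre}. Later work deals with birational maps~\cite{BC,kuz,FK} or with maps having a regular iterate~\cite{saleh}. To our knowledge, the criterion of~\cite{favre} has remained the best one for non-invertible surface maps.
$$\diamond$$

Let $F:S\dto S$ be a dominant rational self-map of a complex projective surface. Write $e$ for its topological degree, and $\la=\lim (F^{n*}\om\cdot\om)^{1/n}$ for its asymptotic degree, where $\om$ is any ample class. One always has $e\le\la^2$.

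\begin{defi*}
A \emph{holomorphic model} for $F$ is a normal compact complex surface, bimeromorphic to $S$, on which $F$ induces a holomorphic map.
\end{defi*}

When $e<\la^2$, Boucksom, Favre and Jonsson~\cite{BFJ} attach to $F$ two nef classes on the Riemann--Zariski space of $S$. They are unique up to scaling, and satisfy $F^*\theta^*=\la\theta^*$ and $F_*\theta_*=\la\theta_*$. Such a class consists of a class on a smooth model together with a square-summable family of multiplicities, indexed by all points and infinitely near points. It is \emph{Cartier} when only finitely many multiplicities are non-zero. Theorem~A of~\cite{favre} asserts that if $S=\P^2$, $e<\la^2$, and $F$ is not conjugate to a skew product, then $F$ has a holomorphic model iff both $\theta^*$ and $\theta_*$ are Cartier. It is also shown there that this fails for skew products. Two questions come to mind.

\begin{qst}\label{q1}
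Are both classes needed? What is the right statement for skew products?
\end{qst}
\begin{qst}\label{q2}
Can the Cartier condition be replaced by a condition on intersection numbers?
\end{qst}
$$\diamond$$

Our first result settles Question~\ref{q1}. A fibration is called rational if its general fiber is a rational curve.

\begin{thmA}
Let $F$ be a dominant rational self-map of a complex projective surface, with $e<\la^2$.
\begin{enumerate}
\item The map $F$ has a holomorphic model iff $\theta^*$ is Cartier and $\theta_*^2=0$.
\item If $\theta^*$ is not the class of a rational fibration, then $F$ has a holomorphic model iff $\theta^*$ is Cartier.
\end{enumerate}
\end{thmA}

For $e<\la$ the arguments of~\cite{DF,DDG} already need only one class, so the new range is $e\ge\la$. In that range the proof in~\cite{favre} does use that $\theta_*$ is Cartier.

We now turn to Question~\ref{q2}, which is our main concern. The number $\theta_*^2$ has a concrete meaning. Up to a positive factor, it is the limit of $\la^{-2n}(F^n_*\om)^2$, and in the plane $(F^n_*\om)^2$ counts the moving intersection points of the images under $F^n$ of two general lines. For birational maps $\theta_*^2$ always vanishes. For all other maps, its vanishing turns out to be extremely restrictive.

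We say that $F$ is \emph{of monomial type} if it is birationally conjugate to a map
$$(x,y)\mapsto(c_1x^{a}y^{b},c_2x^{c}y^{d})$$
whose matrix of exponents has irrational eigenvalues of distinct moduli, or to the quotient of such a map (with $c_i=\pm1$) by the involution $(x,y)\mapsto(x^{-1},y^{-1})$. Such maps have no holomorphic model. When $F$ preserves a fibration $\varpi$ over a curve $B$, we write $e_B$ for its degree on the base and $e_\varpi$ for its degree on a general fiber.

\begin{thmB}
Suppose $1<e<\la^2$. Then $\theta_*^2=0$ iff at least one of the following holds:
\begin{enumerate}
\item $F$ has a holomorphic model;
\item $F$ preserves a fibration of genus $0$ or $1$ with $e_\varpi>e_B$;
\item $F$ is of monomial type.
\end{enumerate}
\end{thmB}

Neither class is assumed to be Cartier here, and no algebraically stable model is required. For maps of large topological degree there is a parallel statement for $\theta^*$.

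\begin{thmC}
Suppose $\la<e<\la^2$. Then the multiplicities of $\theta^*$ are summable iff $\theta^*$ is Cartier or $F$ is of monomial type.
\end{thmC}

Together these results give the following answer to Question~\ref{q2}.

\begin{corD}
Assume that $F$ is not of monomial type.
\begin{enumerate}
\item Suppose $1<e\le\la$. If $e=\la$, suppose also that $F$ preserves no fibration with $e_B=1$. Then $F$ has a holomorphic model iff $\theta_*^2=0$.
\item Suppose $\la<e<\la^2$. Then $F$ has a holomorphic model iff the multiplicities of $\theta^*$ are summable and $\theta_*^2=0$. The last condition can be dropped unless $\theta^*$ is the class of a rational fibration.
\end{enumerate}
\end{corD}

Call $F$ a \emph{Kummer example} if it is birationally conjugate to the map induced on $T/\Gamma$ by a surjective morphism $T\to T$, where $T$ is $(\C^*)^2$ or an abelian surface, and $\Gamma$ is a finite group of automorphisms of the variety $T$.

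\begin{corE}
Suppose $1<e<\la^2$. If $F$ preserves no fibration, then $\theta_*^2=0$ iff $F$ is a Kummer example. In particular, $\theta_*^2>0$ whenever $\la$ is not an algebraic integer of degree at most $4$.
\end{corE}

For maps already known to be holomorphic, this kind of structure is provided by~\cite{naka}. We shall not use that classification. The examples of \S\ref{s:examples} show that the exceptions in Theorems~A, B and~C do occur. Two cases are not covered. We say nothing about $e=\la^2$, where the two classes are not available. And for fibered maps with $e_B=1$ we have only the criterion of Theorem~A, and no purely numerical one.
$$\diamond$$

The proofs rest on the following observation. If an invariant class $\theta$ satisfies Noether's equations $\theta^2=K\cdot\theta=0$, then so does its pull-back to the Galois closure of any iterate of $F$. This severely limits the birational type of these Galois closures. Apart from fibered cases, Serre's Jordan theorem for the Cremona group, or its easy analogue in Kodaira dimension zero, then makes the monodromy of $F$ virtually abelian. On a finite cover, the deck transformations of the iterates generate an algebraic group.

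Several ingredients have precedents. Galois closures of iterates of endomorphisms were used by Nakayama and Zhang~\cite{NZ}. Moraga, Y\'a\~nez and Yeong~\cite{MYY} pass from a Jordan property to a torus action for polarized endomorphisms of log Calabi--Yau pairs. Proposition~\ref{p:noether} adapts the Noether--Castelnuovo descent, which Blanc and Cantat~\cite{BC} applied to invariant classes of birational maps. The arguments of \S\ref{s:contract} and the use of isotriviality in \S\ref{s:fibration} come from~\cite{DF,DDG,favre}.

There are three sections. Section~\ref{s:classes} is about nef classes and their intersection with the canonical class. Section~\ref{s:monodromy} studies the monodromy of the iterates, and contains the key Theorem~\ref{t:key}. In Section~\ref{s:models} we construct holomorphic models and prove the statements above.

\section{Nef classes on surfaces}\label{s:classes}

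\subsection{Weil and Cartier classes}
We recall from~\cite[\S\S1--2]{BFJ} what we need. A \emph{model} of $S$ is a smooth projective surface $X$ with a birational map to $S$, and $\NS(X)$ denotes its real N\'eron--Severi space. A Weil class $\alpha$ is a family of classes $\alpha_X\in\NS(X)$ compatible with push-forward. It is nef if all the $\alpha_X$ are. An element of $\NS(X)$ defines by pull-back a Cartier class, said to be determined in $X$.

Fix $X$. For a point $p$ of $X$, possibly infinitely near, let $E_p$ be the Cartier class of the exceptional curve obtained by blowing up $p$. Then
$$\alpha=\alpha_X-\sum_p m_pE_p,\qquad m_p=\alpha\cdot E_p .$$
The classes with $\sum m_p^2<\infty$ form a Hilbert space $\Ltwo$, with intersection form $\alpha^2=\alpha_X^2-\sum m_p^2$. A nef class lies in $\Ltwo$, and satisfies $m_p\ge m_q\ge0$ whenever $q$ is infinitely near to $p$. The Hodge index theorem holds in $\Ltwo$. Thus two non-zero nef classes have positive intersection unless they are proportional and isotropic, and any three nef classes satisfy
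\begin{equation}\label{e:hodge}
\alpha^2\,(\beta\cdot\beta')\le2\,(\alpha\cdot\beta)(\alpha\cdot\beta').
\end{equation}

A dominant rational map $\phi:Y\dto S$ of degree $d$ between surfaces induces bounded operators $\phi^*$ and $\phi_*$ on $\Ltwo$. They are adjoint to each other, they preserve nef, Cartier and integral classes, and $\phi_*\phi^*=d$. If $\phi$ is Galois with group $\Gamma$, then $\phi^*\phi_*=\sum_{\gamma\in\Gamma}\gamma^*$. In that case every $\Gamma$-invariant nef class is the pull-back of a nef class.

A fibration is a surjective morphism with connected fibers from a model onto a curve. A \emph{fiber class} is a positive multiple of the Cartier class of its general fiber.

\begin{lem}\label{l:null}
Let $\theta\neq0$ be a nef class determined in $X$, with $\theta^2=0$. Call an irreducible curve $C\subset X$ \emph{null} if $\theta\cdot C=0$.
\begin{enumerate}
\item Either the null curves span a negative definite subspace of $\NS(X)$, or $\theta$ is proportional to an integral class.
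\item If there are infinitely many null curves, then $\theta$ is a fiber class.
\end{enumerate}
\end{lem}
\begin{proof}
The intersection form on $\theta^\perp$ is negative semi-definite with kernel $\R\theta$. The span of the null curves is a rational subspace of $\theta^\perp$. If it is not negative definite, its kernel is the line $\R\theta$, which is therefore rational.

For (2), take any $\dim\NS(X)+1$ null curves. They satisfy a relation $A\equiv B$, where $A$ and $B$ are non-zero effective divisors with no common component. Then $A^2=A\cdot B\ge0$, so $A$ is proportional to $\theta$. So is each connected component $A'$ of $A$, since $(A')^2=A'\cdot A=0$. Using three disjoint sets of null curves, we obtain three connected effective divisors that are proportional to $\theta$ and pairwise disjoint. By~\cite[Theorem~2.1]{totaro}, three such divisors are rational multiples of fibers of a fibration.
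\end{proof}

We shall often use the following consequence. \emph{If $\phi^*\alpha$ is Cartier, or is a fiber class, then so is $\alpha$.} Indeed $\alpha=d^{-1}\phi_*\phi^*\alpha$, and in the second case the images of the fibers are null curves for $\alpha$.

\subsection{The canonical class}
For a nef class $\alpha$, set
$$K\cdot\alpha:=\sup_X K_X\cdot\alpha_X=K_X\cdot\alpha_X+\sum_pm_p\in\R\cup\{+\infty\}.$$
This is a lower semicontinuous function of $\alpha$. It is finite iff the multiplicities of $\alpha$ are summable.

\begin{lem}\label{l:ram}
Let $\phi:Y\dto S$ be a dominant map of degree $d$ between surfaces, and let $\psi:Z\dto S$ be its Galois closure.
\begin{enumerate}
\item For any nef class $\beta$ on $Y$ one has $K\cdot\phi_*\beta\le K\cdot\beta$.
\item Let $\alpha$ be a nef class on $S$ with $K\cdot\alpha<\infty$. Then
$$r_\phi(\alpha):=K\cdot\phi^*\alpha-d\,K\cdot\alpha$$
is finite and non-negative. If $r_\phi(\alpha)=0$, then $r_\psi(\alpha)=0$.
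\end{enumerate}
\end{lem}
\begin{proof}
Given a model $X$ of $S$, choose the models $Y$ and $Z$ so that $\phi$ and $\psi$ are morphisms to $X$. Write $K_Y=\phi^*K_X+R_\phi$ with $R_\phi\ge0$. Then $K_X\cdot(\phi_*\beta)_X=(K_Y-R_\phi)\cdot\beta_Y\le K_Y\cdot\beta_Y$, which gives (1).

For (2) we prove that
\begin{equation}\label{e:ram}
0\le r_\psi(\alpha)\le\deg(\psi)\,r_\phi(\alpha).
\end{equation}
Suppose first that $\alpha$ is determined in $X$. Then
\begin{equation}\label{e:branch}
r_\phi(\alpha)=R_\phi\cdot\phi^*\alpha=\phi_*R_\phi\cdot\alpha ,
\end{equation}
and similarly for $\psi$. A valuation ramifies in a field extension iff it ramifies in the Galois closure. Hence the effective integral divisors $\phi_*R_\phi$ and $\psi_*R_\psi$ have the same support. The coefficients of the second one are less than $\deg\psi$, and \eqref{e:ram} follows.

Let now $\Lone\subset\Ltwo$ be the Banach space of classes with $\sum|m_p|<\infty$. The formula $K_X\cdot\alpha_X+\sum m_p$ defines a continuous linear form on it. We claim that $\phi^*$ is bounded on $\Lone$. The classes $\phi^*E_p$ form a bounded subset of $\Ltwo$, and their multiplicities $m_q$ are integers, so that $\sum|m_q|\le\sum m_q^2$. They are thus bounded in $\Lone$, which proves the claim. The same applies to $\psi^*$, so $r_\phi$ and $r_\psi$ are continuous on $\Lone$. A nef class with $K\cdot\alpha<\infty$ is the limit in $\Lone$ of the nef Cartier classes $\alpha_X$. So \eqref{e:ram} holds for it too.
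\end{proof}

\subsection{Noether's equations}

\begin{prop}\label{p:noether}
Let $\theta\ne0$ be a nef class on a surface $S$, with $\theta^2=0$.
\begin{enumerate}
\item If $K\cdot\theta<0$, then $\theta$ is the class of a rational fibration.
\item If $K\cdot\theta=0$ and $S$ is not rational, then $\theta$ is Cartier. Moreover either $\theta$ is a fiber class, or $S$ has Kodaira dimension zero, or $S$ is birationally ruled over an elliptic curve.
\end{enumerate}
\end{prop}
\begin{proof}
Assume $K\cdot\theta\le0$. Suppose first that $S$ is not ruled, and let $X$ be its minimal model. All terms of $K_X\cdot\theta_X+\sum m_p$ are non-negative, hence zero. Thus $K\cdot\theta=0$ and $\theta$ is determined in $X$. If $K_X\not\equiv0$, then $K_X$ is proportional to $\theta$ by Hodge. The Kodaira dimension is then one, and $\theta$ is the class of the Iitaka fibration.

Suppose next that $S$ has a rational fibration over a curve of genus $g$. Let $P$ be the class of a fiber, and $b=\theta\cdot P$. If $b=0$, then $\theta$ is proportional to $P$ and we are done. Otherwise, pick a model $X$ on which the fibration is a $\P^1$-bundle. Only finitely many multiplicities of $\theta$ exceed $b/2$, and if one does, so does the multiplicity at some point $p$ of $X$ itself. The elementary transformation at $p$ replaces $m_p$ by $\theta\cdot(P-E_p)=b-m_p<b/2$, and leaves the others unchanged. We may thus assume $m_p\le b/2$ for all $p$.

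Write $\theta_X=-\frac b2K_X+aP$ with $a\in\R$. As $K_X^2=8(1-g)$ and $\theta^2=0$, we get
$$\sum m_p^2=\theta_X^2=2b^2(1-g)+2ab,\qquad K_X\cdot\theta_X=-4b(1-g)-2a.$$
The first relation gives $a\ge b(g-1)$. Since $\sum m_p\ge\frac2b\sum m_p^2$, we obtain
\begin{equation}\label{e:descent}
0\ge K\cdot\theta\ge2a\ge2b(g-1).
\end{equation}
If $g\ge1$, this forces $g=1$, $a=0$ and $K\cdot\theta=0$. Then $\sum m_p^2=0$, so $\theta$ is Cartier.

We are left with the case where $g=0$ and $c:=-K\cdot\theta>0$. We claim that there is a rational fibration, of class $P'$, such that $\theta\cdot P'\le b-c/3$. Here $X$ is a Hirzebruch surface, with a section $\Sigma$ of self-intersection $-n\le0$. By \eqref{e:descent} we have $a\le-c/2$. Since $0\le\theta_X\cdot\Sigma=\frac b2(2-n)+a$, we get $n\le1$.

If $n=0$, take $P'=\Sigma$, for which $\theta\cdot P'=b+a$. If $n=1$, contract $\Sigma$ to get $\P^2$, and let $\ell$ be the class of a line. Then $\delta:=\theta\cdot\ell=\frac32b+a$ is positive. The multiplicities of $\theta$ over $\P^2$ satisfy $\sum m_p^2=\delta^2$ and $\sum m_p\le3\delta$. Hence $m_q\ge\delta/3$ for some $q\in\P^2$. The pencil of lines through $q$ satisfies $\theta\cdot P'\le\frac23\delta=b+\frac23a\le b-c/3$. This proves the claim.

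The constant $c$ does not depend on the fibration. Repeating the process, we must therefore reach a rational fibration with $b=0$.
\end{proof}

\subsection{The invariant classes}
From now on $F:S\dto S$ is dominant with $e<\la^2$, and we set $\mu:=e/\la<\la$. By~\cite[Theorem~3.5]{BFJ}, we may normalize $\theta^*\cdot\theta_*=1$, and then for every $\alpha\in\Ltwo$,
\begin{equation}\label{e:conv}
\la^{-n}F^{n*}\alpha\to(\alpha\cdot\theta_*)\,\theta^*,\qquad\la^{-n}F^n_*\alpha\to(\alpha\cdot\theta^*)\,\theta_*\qquad\text{in }\Ltwo .
\end{equation}

\begin{lem}\label{l:eigen}
\begin{enumerate}
\item One has $(\theta^*)^2=0$, $F_*\theta^*=\mu\theta^*$ and $K\cdot\theta_*\le0$.
\item If $\theta_*^2=0$, then $F^*\theta_*=\mu\theta_*$.
\item Let $\alpha\neq0$ be nef with $F^*\alpha=t\alpha$. Then $\alpha^2=0$. Moreover either $t=\la$ and $\alpha\in\R\theta^*$, or $t=\mu$ and $\alpha\in\R\theta_*$.
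\end{enumerate}
\end{lem}
\begin{proof}
The first two assertions of (1) follow from $F_*F^*=e$. By Lemma~\ref{l:ram}, $K\cdot F^n_*\om\le K\cdot\om$ for an ample class $\om$. Divide by $\la^n$ and use \eqref{e:conv} and semicontinuity to get $K\cdot\theta_*\le0$.

In (2), $F^*\theta_*\cdot\theta_*=\la\theta_*^2=0$. So $F^*\theta_*$ is proportional to $\theta_*$, and applying $F_*$ gives the ratio.

In (3), $(t-\la)\,\alpha\cdot\theta_*=(t-\mu)\,\alpha\cdot\theta^*=0$. Hence $\alpha$ is orthogonal to one of the two classes. By Hodge it is isotropic and proportional to that class, and so it is not orthogonal to the other one.
\end{proof}

A fibration of class $P$ is preserved by $F$ iff $F^*P$ is proportional to $P$. In that case $F^*P=e_BP$ and $e=e_Be_\varpi$. So $\la=\max\{e_B,e_\varpi\}$ is an integer, and $P$ is proportional to $\theta^*$ if $e_B>e_\varpi$, and to $\theta_*$ otherwise.

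Note also that two maps which are semi-conjugate by a generically finite dominant map have the same invariants $e$ and $\la$. For $\la$, this is because it can be computed with any nef class of positive square.

\section{Monodromy of the iterates}\label{s:monodromy}

The aim of this section is the following result.

\begin{thm}\label{t:key}
Suppose $1<e<\la^2$. Let $\theta$ be either $\theta^*$ or $\theta_*$, and suppose $\theta^2=K\cdot\theta=0$. If $\theta=\theta^*$, assume in addition that $\theta$ is Cartier or that $e>\la$. Then at least one of the following holds:
\begin{itemize}
\item $F$ is a Kummer example;
\item $\theta$ is Cartier and $F$ preserves a fibration.
\end{itemize}
\end{thm}

\subsection{Kummer examples}
A surjective self-morphism of $(\C^*)^2$ or of an abelian surface is an isogeny followed by a translation. On $(\C^*)^2$ we call it monomial. If $M$ is its matrix, then $e=|\det M|$ and $\la$ is the spectral radius of $M$, see~\cite{monomial}. So $e<\la^2$ means that the eigenvalues of $M$ have distinct moduli. They are then real.

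\begin{lem}\label{l:kummer}
\begin{enumerate}
\item A Kummer example with $e<\la^2$ has a holomorphic model or is of monomial type. In the latter case $\la$ is irrational.
\item Monomial maps with $e<\la^2$, and maps of monomial type, satisfy $\theta_*^2=0$ and $K\cdot\theta^*\le0$.
\item For a map of monomial type, neither $\theta^*$ nor $\theta_*$ is Cartier.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $F$ be induced by $\phi:T\to T$ on $T/\Gamma$. If $T$ is an abelian surface, $T/\Gamma$ is a holomorphic model. Otherwise let $M$ be the matrix of $\phi$, and let $\bar\Gamma\subset\mathrm{GL}(2,\Z)$ be the group of linear parts of $\Gamma$. For each $\gamma\in\Gamma$ there is $\gamma'\in\Gamma$ with $\phi\gamma=\gamma'\phi$. Hence $M$ normalizes $\bar\Gamma$, and some power of $M$ centralizes it. So $\bar\Gamma$ acts by $\pm1$ on each eigenline of $M$.

If the eigenlines are rational, they define a complete fan with four rays. Both $\phi$ and $\Gamma$ extend holomorphically to the associated toric surface, and its quotient by $\Gamma$ is a holomorphic model. If they are irrational, then $\bar\Gamma\subset\{\pm\mathrm{id}\}$. The map $\phi$ descends to the quotient of $T$ by the translations in $\Gamma$, so we may assume there are none. Then $\Gamma$ is trivial or, for a suitable origin, generated by $t\mapsto t^{-1}$. Thus $F$ is of monomial type.

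(2) and (3). Let first $F=\phi$ be monomial, and let $\om$ be ample on a toric model. The deck group of $\phi^n$ consists of $e^n$ translations, which fix $\om$. Thus $\phi^{n*}\phi^n_*\om=e^n\om$, whence $(\phi^n_*\om)^2=e^n\om^2$ and $\theta_*^2=0$ by \eqref{e:conv}. The classes $\phi^{n*}\om$ and $\phi^n_*\om$ are determined in toric models, on which $-K$ is effective. So $K\cdot\theta^*\le0$ by semicontinuity. It also follows that $\theta^*$ and $\theta_*$ have non-zero multiplicities only at torus-fixed points of toric models. If one of them is Cartier, it is therefore determined in a toric model. Being isotropic, it spans an extremal ray of the nef cone of that model, and this cone is rational polyhedral. Then $\la$ is rational.

Finally let $F$ be the quotient of $\phi$ by the involution. The involution commutes with $\phi$, so it fixes both invariant classes of $\phi$. These are thus pull-backs of nef eigenclasses of $F^*$, with eigenvalues $\la$ and $\mu$. By Lemma~\ref{l:eigen}, these eigenclasses are $\theta^*$ and $\theta_*$. All the assertions descend, using Lemma~\ref{l:ram}~(1) for the one on $K\cdot\theta^*$.
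\end{proof}

\subsection{Galois closures}
Set $k=\C(S)$, and extend $F^*:k\to k$ to an automorphism $\sigma$ of an algebraic closure of $k$. The fields $k_n=\sigma^{-n}k$ increase with $n$, and the extension $k_n/k$ is isomorphic to the one defined by $F^n$. Let $\Omega_n$ be its Galois closure, with group $G_n$. Let $\psi_n:Z_n\dto S$ be the corresponding map of surfaces. The field $\sigma^{-1}\Omega_n$ is the Galois closure of $k_{n+1}/k_1$, so that
\begin{equation}\label{e:incl}
\Omega_n\subset\Omega_{n+1}\quad\text{and}\quad\sigma^{-1}\Omega_n\subset\Omega_{n+1}.
\end{equation}

\begin{prop}\label{p:jordan}
Let $\theta\in\{\theta^*,\theta_*\}$ satisfy $\theta^2=K\cdot\theta=0$. Then at least one of the following holds.
\begin{enumerate}
\item The class $\theta$ is Cartier and $F$ preserves a fibration.
\item For all large $n$, the surface $Z_n$ is rational or of Kodaira dimension zero, and $G_n$ has an abelian subgroup of index bounded independently of $n$.
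\end{enumerate}
If $\theta$ is not Cartier, then every $Z_n$ is rational.
\end{prop}
\begin{proof}
By Lemma~\ref{l:eigen}, $\theta$ is an eigenclass of $F^*$. Hence $r_{F^n}(\theta)=0$, and Lemma~\ref{l:ram} gives $K\cdot\psi_n^*\theta=0$. We may therefore apply Proposition~\ref{p:noether} to $\psi_n^*\theta$. This yields the last assertion. If some $\psi_n^*\theta$ is a fiber class, then so is $\theta$, and (1) holds. Otherwise each $Z_n$ is rational, ruled over an elliptic curve, or of Kodaira dimension zero. The irregularity $q(Z_n)$ is non-decreasing and at most $2$, so it equals a constant $q$ for large $n$.

Suppose $q=1$. Then $Z_n$ is not rational, so $\theta$ is Cartier. Let $P_n$ be the class of the Albanese fibration of $Z_n$. It is $G_n$-invariant, so $P_n=\psi_n^*Q$ for a fiber class $Q$ on $S$. The inclusions \eqref{e:incl} give two dominant maps $u,u':Z_{n+1}\dto Z_n$ with $\psi_n u=F\psi_nu'$. Both $u^*P_n$ and $(u')^*P_n$ are multiples of $P_{n+1}$. Thus $(\psi_nu')^*F^*Q$ is proportional to $(\psi_nu')^*Q$. Hence $F^*Q$ is proportional to $Q$, and (1) holds.

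Suppose $q\ne1$. Then $Z_n$ is rational, or birational to a K3, Enriques or abelian surface, and $G_n$ acts faithfully on it by birational maps. In the rational case we invoke~\cite[Theorem~5.3]{serre}: there is a constant $J$ such that any finite subgroup of the plane Cremona group over $\C$ has an abelian subgroup of index at most $J$. In the other cases $G_n$ acts by automorphisms on the minimal model. For an Enriques surface, we replace $G_n$ by its extension of degree two acting on the K3 cover. The image of the group in the automorphisms of the integral cohomology has bounded order, by Minkowski's theorem. The kernel is trivial for a K3 surface, and consists of translations for an abelian surface. This proves (2).
\end{proof}

\subsection{Lifting to a map with abelian iterates}

\begin{prop}\label{p:lift}
Suppose the groups $G_n$ have abelian subgroups of bounded index. Then there exist a Galois dominant map $\psi:Y\dto S$, with finite group $\Gamma$, and a dominant map $\tF:Y\dto Y$ such that:
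\begin{enumerate}
\item $\psi\tF=F\psi$, and $Y$ is birational to $Z_n$ for all large $n$;
\item each $\tF^n$ is Galois, with an abelian group $D_n$ normalized by $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $\Omega=\bigcup\Omega_n$ and $G=\Gal(\Omega/k)=\varprojlim G_n$. For a suitable $J$, the abelian subgroups of $G_n$ of index at most $J$ form an inverse system of non-empty finite sets. Hence $G$ has an open abelian subgroup $A_0$.

We first replace $A_0$ by a canonical subgroup. Let $N$ be the set of elements of $G$ with open centralizer. It is a normal subgroup containing $A_0$, so it is a finite union of cosets $g_iA_0$. Its center $A$ is normal in $G$. It is also open, since it contains all elements of $A_0$ that commute with the $g_i$.

Set $H_n=\Gal(\Omega/k_n)$. By \eqref{e:incl}, $\sigma^{-1}\Omega$ is a subfield of $\Omega$, and it is Galois over $k_1$. So $h\mapsto\sigma h\sigma^{-1}$ defines a continuous surjective homomorphism $\varphi:H_1\to G$. If $U$ is an open subgroup of $G$, then
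\begin{equation}\label{e:index}
\varphi(U\cap H_1)\subset U\quad\Longrightarrow\quad\varphi^{-1}(U)=U\cap H_1 ,
\end{equation}
because $[H_1:U\cap H_1]\le[G:U]=[H_1:\varphi^{-1}(U)]$. As $\varphi$ is surjective, it maps $N\cap H_1$ into $N$. By \eqref{e:index} it maps it onto $N$. Hence it maps $A\cap H_1$ into the center $A$ of $N$, and \eqref{e:index} gives $\varphi^{-1}(A)=A\cap H_1$.

Let $L$ be the fixed field of $A$. It is a finite Galois extension of $k$, and the last equality reads $\sigma^{-1}L=Lk_1$. By induction $\sigma^{-n}L=Lk_n$. This field lies between $L$ and $\Omega$, so it is abelian over $L$. Applying $\sigma^n$, we see that $\sigma^nL\subset L$ and that $L/\sigma^nL$ is abelian. Take for $Y$ a surface with function field $L$, and for $\tF$ the map given by $\sigma|_L$. An element of $\Gamma=\Gal(L/k)$ fixes $\sigma^nk$, so it preserves the Galois extension $\sigma^nL$ of $\sigma^nk$. It therefore normalizes $D_n=\Gal(L/\sigma^nL)$.

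It remains to compare $Y$ with $Z_n$. We have $[Lk_n:k_n]=[\sigma^{-n}L:\sigma^{-n}k]=[L:k]$, which means $G=AH_n$. The subgroup $A\cap H_n$ is normalized by both $A$ and $H_n$, so it is normal in $G$. Its fixed field $Lk_n$ is thus Galois over $k$, and contains $\Omega_n$. For large $n$ we have $L\subset\Omega_n$, and then $\Omega_n=Lk_n=\sigma^{-n}L\simeq L$.
\end{proof}

\subsection{Degrees of deck transformations}
Keep the notation of Proposition~\ref{p:lift}, and assume $1<e<\la^2$. The groups $D_n$ increase and have order $e^n$. Their union $D$ is an infinite abelian torsion group of birational maps of $Y$. We say that $D$ is \emph{bounded} if $\sup_{g\in D}g^*\om\cdot\om<\infty$ for an ample class $\om$ on $Y$.

Let $\tilde\theta^*$ and $\tilde\theta_*$ be the invariant classes of $\tF$. By Lemma~\ref{l:eigen}, $\tilde\theta^*$ is proportional to $\psi^*\theta^*$. If $\theta_*^2=0$, then $\tilde\theta_*$ is proportional to $\psi^*\theta_*$, and is isotropic.

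\begin{lem}\label{l:bounded}
The group $D$ is bounded in each of the following cases:
\begin{enumerate}
\item $\tilde\theta_*^2=0$;
\item $\tilde\theta^*$ is Cartier and $K\cdot\tilde\theta^*\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
An eigenclass of $\tF^*$ lies in the image of $\tF^{n*}$ for every $n$, so it is fixed by $D$. In case (1), the nef class $\alpha=\tilde\theta^*+\tilde\theta_*$ is therefore fixed by $D$, and $\alpha^2>0$. By \eqref{e:hodge}, $g^*\om\cdot\om\le2(\alpha\cdot\om)^2/\alpha^2$ for all $g\in D$.

In case (2), take a model $Y$ in which $\tilde\theta^*$ is determined, and contract null $(-1)$-curves until none is left. Then $K_Y\cdot C\ge0$ for every null curve $C$. This follows from adjunction if $C^2<0$, and from our assumption if $C^2=0$, since $C$ is then proportional to $\tilde\theta^*$.

Suppose $g\in D$ is not a morphism. Let $\pi:Y'\to Y$ be the minimal resolution of its indeterminacy. Some $\pi$-exceptional $(-1)$-curve $E$ is mapped by the birational morphism $g\pi$ onto a curve $C$. This curve is null because $g$ fixes $\tilde\theta^*$. But $K_Y\cdot C\le K_{Y'}\cdot E=-1$, a contradiction. So $D\subset\Aut(Y)$. Its image in $\mathrm{GL}(\NS(Y))$ is an increasing union of finite groups preserving a lattice, hence is finite. Thus $D$ is bounded.
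\end{proof}

The next lemma is needed only for Theorem~C.

\begin{lem}\label{l:large}
If $Y$ is rational and $e>\la$, then $\tilde\theta^*$ is a fiber class or $\tilde\theta_*^2=0$.
\end{lem}
\begin{proof}
Take $Y=\P^2$ and $L=\C(x,y)$. The group $\Xi=L^*/\C^*$ is freely generated by the classes of irreducible polynomials, and $\sigma=\tF^*$ acts injectively on it. Let $\cA_n$ be the kernel of $\sigma^n$ acting on $\Xi\otimes\Q/\Z$. An element $u\otimes\frac1m$ lies in $\cA_n$ iff $u^{1/m}\in\sigma^{-n}L$. By Kummer theory, $\cA_n$ has order $e^n$. Hence $\cA=\bigcup\cA_n$ is infinite.

\medskip\noindent{\bf 1.}
The map $\tF$ acts on the prime divisors $E$ of all models, viewed as valuations. One has $\ord_E\circ\,\sigma=r_E\ord_{\tF(E)}$, where $r_E$ is the ramification index. Let $\cC$ be the set of irreducible curves $C\subset\P^2$ such that $\ord_C:\cA\to\Q/\Z$ is non-zero. We claim that $\cC$ is finite.

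Let $\Sigma$ be the set of curves in $\P^2$ having a preimage $E$ which is exceptional over $\P^2$ or satisfies $r_E>1$. This set is finite, as one sees on a model where $\tF$ becomes a morphism to $\P^2$. Suppose $C\in\cC\setminus\Sigma$, and $\ord_C\chi\ne0$ with $\chi\in\cA_n$. Then each preimage $C'$ of $C$ is a curve in $\P^2$, and $\ord_{C'}(\sigma\chi)\ne0$ with $\sigma\chi\in\cA_{n-1}$. So all preimages of $C$ lie in $\cC$. Since $\cA_0=0$, it also follows that each element of $\cC$ is reached from $\Sigma\cap\cC$ by a piece of forward orbit contained in $\cC$.

If $\cC$ were infinite, it would thus contain an infinite sequence of distinct curves $C_j=\tF^j(C_0)$. In a finite union of forward orbits, only finitely many elements have two preimages belonging to that union. After dropping finitely many terms, we may therefore assume that $C_{j+1}\notin\Sigma$ and that $C_j$ is its only preimage, for all $j$. Then $\tF:C_j\to C_{j+1}$ has degree $e$. By B\'ezout, $e^j\le\deg(C_0)\deg(\tF^j)$ for all $j$. This contradicts $e>\la$.

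\medskip\noindent{\bf 2.}
Let $\Lambda\subset\Xi$ be generated by the equations of the affine curves in $\cC$. It is a direct summand of finite rank, and $\cA\subset\Lambda\otimes\Q/\Z$. Consider
$$s_j:\Lambda\to(\Xi/\Lambda)^j,\qquad u\mapsto(\sigma u,\dots,\sigma^ju).$$
As $\sigma\cA\subset\cA$, the kernel of $s_j\otimes\Q/\Z$ contains the infinite group $\cA$. Hence $s_j$ is not injective. The kernels of the $s_j$ form a decreasing sequence of non-zero saturated sublattices of $\Lambda$. So their intersection is non-zero, and it is stable under $\sigma$.

A basis of this intersection gives a non-constant map $u:Y\dto(\C^*)^r$ such that $u\tF=\phi u$, where $\phi$ is an isogeny followed by a translation. Let $V$ be the closure of the image of $u$, so that $\phi(V)=V$. Let $T_0$ be the identity component of the stabilizer of $V$. The linear part of $\phi$ preserves $T_0$.

If $\dim V=1$, or if $\dim V=2$ and $\dim T_0=1$, then $\tF$ is semi-conjugate to a self-map of a curve. So it preserves a fibration, whose class is $\tilde\theta^*$ or $\tilde\theta_*$, and we are done. In the remaining cases $\dim V=2$, and $\phi|_V$ has the same invariants $e$ and $\la$ as $\tF$. A closed subvariety of a torus with finite stabilizer is of log general type~\cite{iitaka}, and a dominant endomorphism of a variety of log general type is birational~\cite[Chapter~11]{iitaka-book}. As $e>1$, we must have $\dim T_0=2$. So $V\simeq(\C^*)^2$ and $\phi|_V$ is monomial. By Lemmas~\ref{l:kummer} and~\ref{l:eigen}, $(\phi|_V)^*$ has a nef eigenclass with eigenvalue $\mu$. Pulling it back by $u$ and using Lemma~\ref{l:eigen}~(3), we get $\tilde\theta_*^2=0$.
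\end{proof}

\subsection{Proof of Theorem~\ref{t:key}}
We may assume that we are in case (2) of Proposition~\ref{p:jordan}. Proposition~\ref{p:lift} then applies, and $Y$ is rational or of Kodaira dimension zero.

The group $D$ is bounded. If $\theta=\theta_*$, this is Lemma~\ref{l:bounded}~(1). If $\theta=\theta^*$ is Cartier, then $K\cdot\psi^*\theta^*\ge0$ by Lemma~\ref{l:ram}, and Lemma~\ref{l:bounded}~(2) applies. If $\theta=\theta^*$ is not Cartier, then $e>\la$, $Y$ is rational, and $\tilde\theta^*$ is not a fiber class. We then combine Lemma~\ref{l:large} with Lemma~\ref{l:bounded}~(1).

By Weil's regularization theorem, a bounded group of birational maps acts by automorphisms on some smooth projective model, and a finite index subgroup lies in the identity component $\Aut^0$; see~\cite{weil,zaitsev} and~\cite[\S2]{cantat}. Take $Y$ to be such a model, and let $T$ be the identity component of the Zariski closure of $D$. It is a commutative algebraic group of positive dimension. The torsion group $D\cap T$ is dense in $T$ and has finite index in $D$.

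If $Y$ is rational, then $T$ is linear, hence a torus. Otherwise $Y$ is not ruled, and $T$ is an abelian variety. In both cases, any non-trivial closed subgroup of $T$ contains one of the countably many non-trivial torsion points. So a very general point of $Y$ has trivial stabilizer, and $\dim T\le2$.

Let $\phi$ be either $\tF$ or an element of $\Gamma$. There is a homomorphism $\tau:D\to D$ with $\phi g=\tau(g)\phi$. For $\Gamma$ this is Proposition~\ref{p:lift}. For $\tF$, it is because $D_{n+1}$ is abelian, so that it preserves $\sigma L$ and acts on it through $\Gal(\sigma L/\sigma^{n+1}L)\simeq D_n$. The pairs $(t,t')\in T\times T$ with $\phi t=t'\phi$ form a closed subgroup, namely the stabilizer of the graph of $\phi$. Its first projection is injective since $\phi$ is dominant. The image contains a finite index subgroup of $D\cap T$, so it is all of $T$. We thus get an algebraic endomorphism $\tau'$ of $T$ with
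\begin{equation}\label{e:equiv}
\phi\circ t=\tau'(t)\circ\phi\qquad\text{for all }t\in T.
\end{equation}

If $\dim T=2$, then $T$ has an open orbit isomorphic to $T$. By \eqref{e:equiv}, $\tF$ and the elements of $\Gamma$ act on this orbit as isogenies followed by translations. Thus $F$ is a Kummer example.

If $\dim T=1$, the closures of the general orbits are the fibers of a fibration on some model of $Y$. Let $P$ be its class. By \eqref{e:equiv}, this fibration is preserved by $\tF$ and by $\Gamma$. The map $\tF^n$ is constant on the orbits of $D_n\cap T$. Its degree on a general fiber is therefore at least $e^n/[D:D\cap T]$, for all $n$. So $\tF$ has degree $e$ on the fibers and degree one on the base, that is $\tF^*P=P$. Write $P=\psi^*Q$ with $Q$ a fiber class. Then $F^*Q=Q$, and Lemma~\ref{l:eigen} shows that $\mu=1$ and $Q\in\R\theta_*$. Hence $F$ preserves a fibration, $\theta_*$ is Cartier, and $e=\la$. If $\theta=\theta^*$, it is Cartier by assumption, since $e=\la$. \qed

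\section{Holomorphic models}\label{s:models}

\subsection{Invariant spaces of Cartier classes}\label{s:contract}
Given a model $X$, we always denote by $\pi:X'\to X$ a sequence of blow-ups such that $\hF=F\circ\pi:X'\to X$ is a morphism.

\begin{prop}\label{p:necessary}
If $F$ has a holomorphic model, then $\theta^*$ and $\theta_*$ are Cartier, and $\theta_*^2=0$.
\end{prop}
\begin{proof}
Let $c:X\to X_0$ be a resolution of a holomorphic model. The surface $X$ is smooth and Moishezon, hence projective. Let $W\subset\NS(X)$ be the orthogonal complement of the curves contracted by $c$. Any curve contracted by $c\pi$ is contracted by $c\hF$, so it is orthogonal to $\hF^*W$. Hence $F^*W\subset W$. By injectivity $F^*W=W$, and so $F_*W=W$.

The space $W$ contains a class of positive square, which is orthogonal to neither $\theta^*$ nor $\theta_*$. By \eqref{e:conv}, both classes lie in $W$. On $W$ we have $F^*=eF_*^{-1}$. Thus $F^*\theta_*=\mu\theta_*$, and $\theta_*^2=0$ by Lemma~\ref{l:eigen}.
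\end{proof}

\begin{prop}\label{p:contract}
Let $W$ be a space of classes determined in $X$, with $F^*W\subset W$. Suppose that the irreducible curves of $X$ orthogonal to $W$ span a negative definite subspace. Then $F$ has a holomorphic model. This applies in particular if $W$ contains a class of positive square.
\end{prop}
\begin{proof}
Distinct irreducible curves in a negative definite subspace are linearly independent. So the curves in question are finite in number, and Grauert's criterion provides a contraction $c:X\to X_0$ of their union, with $X_0$ normal. Let $C\subset X'$ be a curve contracted by $c\pi$. For $w\in W$ we have
$$w\cdot\hF_*C=\hF^*w\cdot C=F^*w\cdot\pi_*C=0.$$
So $C$ is contracted by $c\hF$. The fibers of $c\pi$ are connected and $X_0$ is normal, hence $c\hF$ factors through $X_0$. The last assertion is the Hodge index theorem.
\end{proof}

Taking $W=\R\theta^*+\R\theta_*$ and using Lemma~\ref{l:eigen}, we obtain:
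\begin{equation}\label{e:both}
\text{\emph{if $\theta^*,\theta_*$ are Cartier and $\theta_*^2=0$, then $F$ has a holomorphic model.}}
\end{equation}

The next proposition deals with the case for which~\cite{favre} needs $\theta_*$ to be Cartier. We produce the second invariant class by a Zariski decomposition.

\begin{prop}\label{p:zariski}
Suppose $\theta=\theta^*$ is an integral Cartier class which is not a fiber class, and $K\cdot\theta>0$. Then $F$ has a holomorphic model.
\end{prop}
\begin{proof}
The operators $F^*$ and $F_*$ preserve integral classes, so $\la$ and $\mu$ are positive integers. In particular $e\ge\la$, and $r_F(\theta)=(\la-e)K\cdot\theta\le0$. By Lemma~\ref{l:ram} it vanishes.

Choose $X$ in which $\theta$ is determined, and let $\Delta$ be the reduced sum of the null curves. There are finitely many by Lemma~\ref{l:null}. After blowing up, we may assume that $\Delta$ has simple normal crossings. Let $\Delta'$ be the reduced sum of the null curves in $X'$. Since $\hF^*\theta=\la\pi^*\theta$, a curve of $X'$ lies in $\Delta'$ iff $\hF$ maps it to a point or into $\Delta$, and the same holds for $\pi$. By \eqref{e:branch}, the ramification divisor of $\hF$ is supported on $\Delta'$. The logarithmic ramification formula then gives
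\begin{equation}\label{e:log}
K_{X'}+\Delta'=\pi^*(K_X+\Delta)+E=\hF^*(K_X+\Delta)+E',
\end{equation}
where $E$ and $E'$ are effective, $E$ is contracted by $\pi$, and $E'$ is contracted by $\hF$.

For a large integer $t$, the class $K_X+\Delta+t\theta$ has positive square and meets $\theta$ positively, so it is big. Let $\Pi_t+N_t$ be its Zariski decomposition, with $\Pi_t$ nef and $N_t$ effective. By \eqref{e:log},
$$K_{X'}+\Delta'+\la t\,\pi^*\theta=\hF^*\Pi_t+(\hF^*N_t+E')=\pi^*\Pi_{\la t}+(\pi^*N_{\la t}+E).$$
Each of these two expressions is the sum of a big and nef class and of an effective divisor orthogonal to it. So each is the Zariski decomposition of the left hand side, and $F^*\Pi_t=\Pi_{\la t}$.

As $\theta$ is nef, the divisors $N_t$ decrease with $t$. Let $N$ be their limit. Then $\Pi_t-t\theta$ converges in $\NS(X)$ to $\beta:=K_X+\Delta-N$. Letting $t\to\infty$ in $F^*(\Pi_t-t\theta)=\Pi_{\la t}-\la t\theta$, we get $F^*\beta=\beta$. Moreover $0=\Pi_t\cdot N_t=t\,\theta\cdot N_t+O(1)$, so $\theta\cdot N=0$ and $\beta\cdot\theta=K\cdot\theta>0$. The plane $\R\theta+\R\beta$ thus contains a class of positive square, and Proposition~\ref{p:contract} applies.
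\end{proof}

\subsection{Fibrations}\label{s:fibration}

\begin{prop}\label{p:fibration}
If $\theta^*$ is the class of a fibration $\varpi:X\to B$ of genus $g\ge1$, then $F$ has a holomorphic model.
\end{prop}
\begin{proof}
The induced map $f:B\to B$ has degree $\la\ge2$. We first check that $\varpi$ is isotrivial. If $g\ge2$, then $F$ maps a general fiber isomorphically onto its image. So the moduli map of the fibration is $f$-invariant, hence constant. If $g=1$, the Jacobians of the fibers over $b$ and $f(b)$ are isogenous for general $b$. Thus $(j,j\circ f)$ maps $B$ into one of the modular curves $\Phi_N(j,j')=0$. Such a curve is irreducible and its two projections have the same degree. So $\deg j=\deg(j\circ f)=\la\deg j$, and $j$ is constant.

There is therefore a Galois cover $p:B'\to B$ such that $X\times_BB'$ is birational over $B'$ to a product $B'\times C$. A rational map from a smooth surface to a curve of positive genus is a morphism. Hence the Galois group of $p$ acts by automorphisms on $B'\times C$. The quotient $X_0$ is a normal surface birational to $X$.

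Choose a smooth curve $B''$ and non-constant maps $u,u':B''\to B'$ with $pu'=fpu$. Let $q:B''\times C\to X_0$ be the finite morphism induced by $u$. The map $F\circ q$ lifts to a rational map $B''\times C\dto B'\times C$ over $u'$, which is again a morphism. So $F\circ q$ is a morphism, and the graph of $F$ in $X_0\times X_0$ is the image of $(q,F\circ q)$. The first projection of this graph is finite and birational. It is an isomorphism since $X_0$ is normal.
\end{proof}

\subsection{Proof of Theorem~A}
The conditions are necessary by Proposition~\ref{p:necessary}. Conversely, assume that $\theta^*$ is Cartier, and determined in $X$.

\medskip\noindent{\bf 1.}
Suppose $\theta^*$ is not the class of a rational fibration. If the null curves span a negative definite subspace, we apply Proposition~\ref{p:contract} to $W=\R\theta^*$. Otherwise we may rescale $\theta^*$ to an integral class, by Lemma~\ref{l:null}. Then $\la$ and $\mu$ are integers, and $e\ge\la\ge2$. If $\theta^*$ is a fiber class, we apply Proposition~\ref{p:fibration}. So assume it is not. By Proposition~\ref{p:noether} we have $K\cdot\theta^*\ge0$, and the case $K\cdot\theta^*>0$ is Proposition~\ref{p:zariski}.

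If $K\cdot\theta^*=0$, we apply Theorem~\ref{t:key}. If $F$ is a Kummer example, it has a holomorphic model by Lemma~\ref{l:kummer}, because $\la$ is an integer. Otherwise $F$ preserves a fibration. Its class is not $\theta^*$, so it is $\theta_*$, and \eqref{e:both} applies.

\medskip\noindent{\bf 2.}
Suppose $\theta^*$ is the class of a rational fibration and $\theta_*^2=0$. Again $\la$ is an integer and $e\ge2$. By Lemma~\ref{l:eigen}, $K\cdot\theta_*\le0$. By Proposition~\ref{p:noether} and Theorem~\ref{t:key}, either $\theta_*$ is Cartier or $F$ is a Kummer example. We conclude by \eqref{e:both} in the first case, and by Lemma~\ref{l:kummer} in the second. \qed

\subsection{Proof of Theorems~B and~C}

\begin{proof}[Proof of Theorem~B]
We have $\theta_*^2=0$ in case (1) by Proposition~\ref{p:necessary}, in case (2) because $\theta_*$ is a fiber class, and in case (3) by Lemma~\ref{l:kummer}.

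Conversely suppose $\theta_*^2=0$, and recall that $K\cdot\theta_*\le0$. By Proposition~\ref{p:noether} and Theorem~\ref{t:key}, either $F$ is a Kummer example, or $\theta_*$ is Cartier and $F$ preserves a fibration. In the first case, Lemma~\ref{l:kummer} gives (1) or (3). In the second case, if the class of the fibration is $\theta^*$, then \eqref{e:both} gives (1). Otherwise $e_\varpi=\la>e_B$. A non-constant map between two curves of the same genus $g\ge2$ has degree one. So the genus is at most one, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~C]
If $\theta^*$ is Cartier, its multiplicities are summable. For maps of monomial type, this follows from Lemma~\ref{l:kummer}~(2).

Conversely, suppose that $K\cdot\theta^*<\infty$ and that $\theta^*$ is not Cartier. By Lemma~\ref{l:ram} we have $(\la-e)K\cdot\theta^*=r_F(\theta^*)\ge0$, so $K\cdot\theta^*\le0$. Proposition~\ref{p:noether} forces $K\cdot\theta^*=0$, and Theorem~\ref{t:key} shows that $F$ is a Kummer example. It has no holomorphic model, by Proposition~\ref{p:necessary}. So it is of monomial type, by Lemma~\ref{l:kummer}.
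\end{proof}

\begin{proof}[Proof of Corollary~D]
In case (2) of Theorem~B one has $e=\la e_B$, which is excluded by the assumptions of (1). Thus (1) follows from Theorem~B. Statement (2) follows from Theorems~A and~C.
\end{proof}

\begin{proof}[Proof of Corollary~E]
Suppose $F$ preserves no fibration. If $\theta_*^2=0$, then $K\cdot\theta_*=0$ by Lemma~\ref{l:eigen} and Proposition~\ref{p:noether}. So $F$ is a Kummer example by Theorem~\ref{t:key}. The converse follows from Lemma~\ref{l:kummer} and Proposition~\ref{p:necessary}.

For the last assertion, $\la$ is an integer if $F$ preserves a fibration. For a Kummer example, it is the modulus of a real eigenvalue of an integral $2\times2$ matrix, or an eigenvalue on the N\'eron--Severi lattice of an abelian surface. This lattice has rank at most $4$.
\end{proof}

\subsection{Examples}\label{s:examples}
We close by checking that the exceptions in our statements are necessary.

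\smallskip\noindent\emph{Skew products with $e_B>e_\varpi$.}
At the end of~\cite{favre} one finds such a map for which both classes are Cartier, and which has no holomorphic model. So the hypothesis in Theorem~A~(2) cannot be removed. By Theorem~A~(1), the obstruction in that example is $\theta_*^2>0$.

\smallskip\noindent\emph{Skew products with $e_\varpi>e_B$.}
Take $F(x,y)=(x,y^2+x)$. Then $e=\la=2$ and $\theta_*$ is a fiber class. Suppose $\theta^*$ were determined in a model $X$ dominating $\P^2$, and let $C\subset X$ be the strict transform of the critical line $\{y=0\}$. We would have $r_F(\theta^*)=0$, hence $\theta^*\cdot C=0$ by \eqref{e:branch}. But the image of this line under $F^n$ has degree $2^{n-1}$, so $\theta^*\cdot C>0$ by \eqref{e:conv}. Thus $F$ has no holomorphic model, and case (2) of Theorem~B is not contained in the other two.

\smallskip\noindent\emph{Monomial maps.}
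The maps $(x^3y,xy)$ and $(x^4y,xy^3)$ are of monomial type. The first has $e=2<\la=2+\sqrt2$, and the second has $\la=(7+\sqrt5)/2<e=11$. They have no holomorphic model, by Lemma~\ref{l:kummer}~(3) and Proposition~\ref{p:necessary}.

\smallskip\noindent\emph{Birational maps.}
A quadratic H\'enon map has $\la=2$, and $\theta_*^2=0$ since it is birational. It has no holomorphic model, because $2$ is not an algebraic unit. It satisfies neither (2) nor (3) of Theorem~B. So the assumption $e>1$ is needed in that theorem.

\end{document}
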